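\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theoremi}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\VV}{\mathbf V}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Non-liftable flat modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Projective modules lift modulo nilpotent ideals. It follows from the work of Gruson, Jensen and Raynaud that flat modules also lift, provided the quotient ring is countable or Noetherian of dimension at most one. We show that the general lifting problem for flat modules has a negative answer, already for modules of rank three over a polynomial ring in two variables. For algebras of finite type over a field we determine exactly along which Noetherian square-zero extensions all flat modules lift. For arbitrary commutative rings we show that all flat modules lift after adjoining sufficiently many variables if and only if the extension splits. Finally, every flat $\ZZ[X]$-module lifts to the sphere spectrum if and only if the set of variables $X$ has size at most $\aleph_1$.
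\end{abstract}

\keywords{flat modules, nilpotent extensions, derived limits, sphere spectrum}
\subjclass[2020]{13C11, 13D10, 18G10, 55P43}
\maketitle

\section{Introduction}

This paper is about lifting flat modules modulo nilpotent ideals, and about the way in which liftability depends on cardinality. All rings are commutative and unital. A \emph{thickening} is a surjective ring homomorphism $B\to A$ with nilpotent kernel $I$. It \emph{splits} if it has a section which is a ring homomorphism. A flat $A$-module $M$ \emph{lifts} to $B$ if $M\cong \wt M/I\wt M$ for some flat $B$-module $\wt M$. The lifting problem asks whether every flat module lifts.

Projective modules lift because idempotents do. By the Govorov--Lazard theorem a flat module is a direct limit of finitely generated free modules. If the limit can be taken over $\omega$, it suffices to lift the matrices one at a time. In general one also has to preserve the relations between the matrices. When $I^2=0$ the obstruction to lifting $M$ lies in $\Ext^2_A(M,I\otimes M)$, by Illusie \cite{Illusie}. Gabber and Ramero \cite[\S3.2]{GR} used this obstruction to lift almost projective modules, under a bound on homological dimension. The estimates of Raynaud--Gruson \cite{RG} and Gruson--Jensen \cite{GJ} show that the obstruction group vanishes if $A$ is countable or Noetherian of dimension at most one. Outside this range flat modules can have projective dimension two or more, as Osofsky showed in \cite{Osofsky}. This does not decide whether the particular class in question can be nonzero, and we know of no earlier example in which it is. Related negative results concern finitely generated modules which are not flat (Hochster \cite{Hochster}), and homological functors on perfect complexes (Christensen, Keller and Neeman \cite{CKN}).

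Our main result solves the problem for square-zero thickenings of algebras of finite type. The dimension of a module is that of its support.

\begin{theoremi}\label{thm:main}
Let $A$ be a finitely generated algebra over a field $k$. Let $B\to A$ be a thickening whose kernel $I$ is finitely generated and satisfies $I^2=0$. Then every flat $A$-module lifts to $B$ if and only if one of the following holds:
\begin{enumerate}
\item $k$ is countable;
\item there is a map of $A$-modules $I\to I'$, with kernel of dimension at most one and cokernel of finite length, such that the pushout of $B\to A$ along $I\to I'$ splits.
\end{enumerate}
If both fail, some flat module of rank three with $\aleph_1$ generators does not lift.
\end{theoremi}

For instance, if $k$ is a perfect field of positive characteristic, all flat $k[x,y]$-modules lift to $W_2(k)[x,y]$ if and only if $k$ is countable. All flat modules on a complex affine hypersurface of dimension at least two lift to its first infinitesimal neighbourhood if and only if the hypersurface is smooth (Corollary~\ref{cor:hyper}). We also show that the lifting problem for any homomorphism from a countable ring to an uncountable field $k$ is the lifting problem of a flat $k[x,y]$-module (Theorem~\ref{thm:plane}).

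If we are allowed to adjoin variables, no finiteness assumption is needed.

\begin{theoremi}\label{thm:stable}
Let $B\to A$ be any thickening, and let $X$ be a set of variables with $|X|\geq\max(\aleph_1,|A|)$. Then every flat $A[X]$-module lifts to $B[X]$ if and only if $B\to A$ splits.
\end{theoremi}

The same problem arises for a connective ring spectrum $R$, viewed as a thickening of $\pi_0R$. Projective $\pi_0R$-modules again lift, see \cite[\S7.2.2]{HA}. For flat modules the first failure occurs one cardinal higher.

\begin{theoremi}\label{thm:sphere}
Every flat $\ZZ[X]$-module is $\pi_0$ of a flat $\mathbb S[X]$-module if and only if $|X|\leq\aleph_1$.
\end{theoremi}

To prove these results we encode a configuration of subspaces in one flat module, by making each subspace divisible by its own family of ring elements. This device comes from the theory of torsion-free abelian groups, see Butler \cite{Butler} and Corner \cite{Corner}, where it controls homomorphisms. We show that for uncountable families in general position it also controls deformations. The reason is a completeness phenomenon of the kind discovered by Gruson \cite{Gruson} and extended by Thorup \cite{Thorup}. Configurations which do not lift are supplied by von Staudt's construction, as in the universality theorems of Mn\"ev \cite{Mnev} and Vakil \cite{Vakil}. All proofs are in ZFC.

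In \S\ref{sec:prel} we collect what we need about completions, obstructions and configurations, and we prove the positive half of Theorem~\ref{thm:main}. In \S\ref{sec:module} we attach a flat module to a configuration and compare their lifts. We verify the required completeness for variables in \S\ref{sec:variables} and for generic hyperplanes in \S\ref{sec:finite}, obtaining Theorems~\ref{thm:stable} and~\ref{thm:main}. Theorem~\ref{thm:sphere} is proved in \S\ref{sec:sphere}.

\section{Preliminaries: completions, obstructions and configurations}\label{sec:prel}

Let $S$ be an indexed family of elements of a ring $R$. We write $\langle S\rangle$ for the set of formal finite products of members of $S$, directed by divisibility. We use the same letter for a formal product and for its value in $R$.

\begin{definition}
An $R$-module $N$ is \emph{$S$-complete} if every member of $S$ acts injectively on $N$ and the natural map
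\[
N\to \lim_{u\in\langle S\rangle}N/uN
\]
is bijective.
\end{definition}

\begin{lemma}\label{lem:complete}
An extension of $S$-complete modules is $S$-complete. If $N$ is $S$-complete, then $\Ext^i_R(R[S^{-1}],N)=0$ for $i\leq1$, and
\[
\Ext^2_R(R[S^{-1}],N)\cong{\lim}^1_{u\in\langle S\rangle} N/uN.
\]
\end{lemma}

\begin{proof}
Let $0\to N'\to N\to N''\to0$ be exact with $S$-complete ends. It stays exact modulo $u$, since $u$ acts injectively on $N''$. The first assertion follows from the left exactness of $\lim$ and a diagram chase.

The module $R[S^{-1}]$ is a direct limit of copies of $R$ indexed by $\langle S\rangle$. Applying $\Hom(-,N)$ to this system gives the inverse system of the submodules $uN$. Hence $\Ext^i_R(R[S^{-1}],N)\cong\lim^i uN$, see \cite[\S4]{Jensen}. Now use the long exact sequence of $0\to uN\to N\to N/uN\to0$, and the fact that a constant system on a directed set has no higher limits.
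\end{proof}

The following bounds are proved in \cite[Part II, \S3]{RG} and \cite[\S7]{GJ}.

\begin{theorem}[Raynaud--Gruson, Gruson--Jensen]\label{thm:pd}
Let $M$ be a flat $A$-module. If $A$ is Noetherian of dimension $d$, then $M$ has projective dimension at most $d$. If $|A|\leq\aleph_n$, then $M$ has projective dimension at most $n+1$.\qed
\end{theorem}

Let $B\to A$ be a square-zero thickening with kernel $I$, and let $M$ be a flat $A$-module. By \cite[IV.3.1]{Illusie} there is a class
\[
o(M)\in\Ext^2_A(M,I\otimes_AM)
\]
which vanishes if and only if $M$ lifts. A map $I\to I'$ sends $o(M)$ to the corresponding class for the pushout thickening.

\begin{proposition}\label{prop:positive}
If condition (1) or (2) of Theorem~\ref{thm:main} holds, then every flat $A$-module $M$ lifts to $B$.
\end{proposition}

\begin{proof}
Under (1) the obstruction group vanishes by Theorem~\ref{thm:pd}. Assume (2). If $L$ is a finitely generated module with annihilator $\mathfrak a$, then the flatness of $M$ and Theorem~\ref{thm:pd} give
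\[
\Ext^i_A(M,L\otimes M)\cong\Ext^i_{A/\mathfrak a}(M/\mathfrak aM,L\otimes M)=0\qquad\text{for }i>\dim L.
\]
Apply this to the kernel of $I\to I'$ with $i=2$, and to its cokernel with $i=1$. It follows that $\Ext^2_A(M,I\otimes M)\to\Ext^2_A(M,I'\otimes M)$ is injective. The image of $o(M)$ is zero, since along a split thickening every flat module lifts by base change.
\end{proof}

We will often use the following standard fact: if $B\to A$ is a thickening, then elements of a flat $B$-module which reduce to a basis form a basis.

\begin{definition}
Let $P$ be a partially ordered set with no infinite chains. A \emph{configuration} in $A^n$ is a family $\VV=(V_p\colon p\in P)$ of submodules of $A^n$ such that
\begin{itemize}
\item $V_p$ and $A^n/V_p$ are free, for all $p$,
\item $V_p\subseteq V_q$ whenever $p\leq q$.
\end{itemize}
It \emph{lifts} along a thickening $B\to A$ if it is the reduction of a configuration in $B^n$ indexed by $P$.
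\end{definition}

For a ring $C$, let $P(C)$ consist of the \emph{points} $(a,b,1)$, $(1,m,0)$, $(0,1,0)$ and the \emph{lines} $y=mx+bz$, $x=az$, $z=0$, where $a,b,m\in C$. A point is below a line if it satisfies the equation of that line, and there are no other strict relations. Applying a homomorphism $\phi\colon C\to A$ to all coefficients gives a configuration $\VV_\phi$ in $A^3$. A point gives the span of the corresponding vector, and a line gives the solution set of the corresponding equation. The next lemma is von Staudt's argument, in the form we need.

\begin{lemma}\label{lem:staudt}
The configuration $\VV_\phi$ lifts along a thickening $B\to A$ if and only if $\phi$ lifts to a ring homomorphism $C\to B$.
\end{lemma}

\begin{proof}
One direction is clear, so fix a lift of $\VV_\phi$. After a change of basis congruent to the identity, the points $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ and $(1,1,1)$ lift to themselves. Then so does the line $z=0$, and $(1,m,0)$ lifts to some $(1,\mu(m),0)$. The lines $x=az$ and $y=bz$ contain $(0,1,0)$ and $(1,0,0)$ respectively. They therefore lift to lines $x=\sigma(a)z$ and $y=\tau(b)z$. Here $\mu,\sigma,\tau\colon C\to B$ are functions lifting $\phi$.

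It follows that $(a,b,1)$ lifts to $(\sigma(a),\tau(b),1)$. In particular $\sigma$ and $\tau$ preserve $0$ and $1$. The line $y=mx+bz$ contains $(1,m,0)$ and $(0,b,1)$, so it lifts to $y=\mu(m)x+\tau(b)z$. It also contains $(a,ma+b,1)$, whence
\[
\tau(ma+b)=\mu(m)\sigma(a)+\tau(b).
\]
Taking $(a,b)=(1,0)$ gives $\mu=\tau$, and then $(m,b)=(1,0)$ gives $\sigma=\tau$. So $\tau$ is a ring homomorphism.
\end{proof}

\section{The module $M(\VV)$}\label{sec:module}

Fix a configuration $\VV$ in $A^n$, indexed by $P$. For $s,t\in A$ let
\[
s*t=s+t-st.
\]
Note that $0*t=t$ and $1*t=1$, and that $s$ and $t$ become comaximal when $s*t$ is inverted.

\begin{definition}
A \emph{marking} assigns to each $p\in P$ a family $S_p$ of nonzerodivisors of $A$, in such a way that
\[
D=\{s*t\colon s\in S_p,\ t\in S_q,\ p\text{ and }q\text{ are incomparable}\}
\]
also consists of nonzerodivisors.
\end{definition}

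Given a marking, we define subrings of the total ring of fractions of $A$:
\begin{align*}
\Lambda&=A[D^{-1}], & \Omega&=\Lambda[S_r^{-1}\colon r\in P],\\
\Lambda^p&=\Lambda[S_r^{-1}\colon r\geq p], & \Lambda_p&=\Lambda[S_r^{-1}\colon r\not\leq p].
\end{align*}
We call the members of $D$ and of the $S_r$, for $r\not\leq p$, the \emph{denominators of $\Lambda_p$}. If $p\leq q$, then $\Lambda_p$ is a localization of $\Lambda_q$. Set
\[
M=M(\VV)=\Lambda^n+\sum_{p\in P}\Lambda^pV_p\ \subseteq\ \Omega^n,
\]
where $\Lambda^n$ and $\Omega^n$ denote the free modules of rank $n$. Since $M\otimes_A\Omega=\Omega^n$, the module $M$ has rank $n$. We write $M_p$ for $M\otimes_A\Lambda_p=\Lambda_pM$.

\begin{lemma}\label{lem:structure}
\
\begin{enumerate}
\item $M$ is a flat $A$-module.
\item If $A^n=V_p\oplus U$, then $M_p=K_p\oplus\Lambda_pU$, where $K_p=M_p\cap\Omega V_p$. Every member of $S_p$ acts bijectively on $K_p$.
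\item If $\VV$ lifts along a thickening $B\to A$, and the marking lifts to a marking in $B$, then $M$ lifts to $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It is enough to show that $M_\pp$ is flat for every prime $\pp$ of $\Lambda$. Since $D$ is inverted, the set of $p$ such that $S_p$ meets $\pp$ is a chain, say $p_1<\dots<p_m$. Consider the term $(\Lambda^qV_q)_\pp$ of $M_\pp$. If no $p_j$ is above $q$, it is contained in $\Lambda_\pp^n$. Otherwise it is contained in the term of the least $p_j\geq q$. Write $A^n=U_1\oplus\dots\oplus U_{m+1}$ with $V_{p_j}=U_1\oplus\dots\oplus U_j$. Then
\begin{equation}\label{eq:local}
M_\pp=\bigoplus_{j=1}^{m+1}U_j\otimes_A\Lambda_\pp[S_{p_i}^{-1}\colon j\leq i\leq m],
\end{equation}
which is flat.

(2) If $q\not\leq p$, then $\Lambda^q\subseteq\Lambda_p$. Hence
\[
M_p=\Lambda_pU+\sum_{q\leq p}\Lambda_p\Lambda^qV_q.
\]
The last sum is contained in $\Omega V_p$, and $S_p$ is inverted in each of its terms.

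(3) Let $\wt\VV$ be a lift of $\VV$. Then $M(\wt\VV)$ is flat over $B$. By \eqref{eq:local} the natural map $M(\wt\VV)\otimes_BA\to M$ is an isomorphism at every prime of $\Lambda$.
\end{proof}

Our aim is a converse of (3). Call an $A$-module $L$ \emph{admissible} if $L\otimes_A\Lambda_p$ is $S_p$-complete for every $p\in P$. Given a thickening $B\to A$, we choose a lift of every member of every $S_p$ and denote it by the same letter. We write $\wt\Lambda_p$ and $\wt\Omega$ for the localizations of $B$ corresponding to $\Lambda_p$ and $\Omega$.

\begin{proposition}\label{prop:transfer}
Let $B\to A$ be a thickening whose kernel $I$ has a finite filtration by ideals, the successive quotients being admissible $A$-modules. If $M(\VV)$ lifts to $B$, then $\VV\otimes_A\Omega$ lifts along $\wt\Omega\to\Omega$.
\end{proposition}

\begin{proof}
Let $\wt M$ be a lift of $M$. Put $\wt M_p=\wt M\otimes_B\wt\Lambda_p$ and $I_p=I\wt\Lambda_p$. By Lemma~\ref{lem:complete}, $I_p$ is $S_p$-complete. Each $u\in\langle S_p\rangle$ is a nonzerodivisor of $\Lambda_p$, so $I_p\cap u\wt\Lambda_p=uI_p$. In particular
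\begin{equation}\label{eq:sep}
I_p\cap\bigcap_{u\in\langle S_p\rangle}u\wt\Lambda_p=0.
\end{equation}
Let $\wt K_p$ be the set of elements of $\bigcap_{u\in\langle S_p\rangle}u\wt M_p$ whose reduction lies in $K_p$. Choose $m_1,\dots,m_r\in\wt M$ reducing to a basis of a complement of $V_p$ in $A^n$.

\begin{claim}
The $m_i$ are linearly independent over $\wt\Lambda_p$, and
\[
\wt M_p=\wt K_p\oplus\bigoplus_i\wt\Lambda_pm_i.
\]
Moreover, $\wt K_p$ maps onto $K_p$.
\end{claim}

\begin{proof}
Let $u\in\langle S_p\rangle$. By Lemma~\ref{lem:structure}(2), the $m_i$ give a basis of $M_p/uM_p$ over $\Lambda_p/(u)$. By flatness they also give a basis of $\wt M_p/u\wt M_p$ over $\wt\Lambda_p/(u)$.

Suppose that $\sum a_im_i\in\wt K_p$. Then each $a_i$ belongs to $I_p$ and to every $u\wt\Lambda_p$. So $a_i=0$ by \eqref{eq:sep}.

Now let $m\in\wt M_p$ have its reduction in $K_p$. The coordinates of $m$ modulo $u$ belong to the kernel of $\wt\Lambda_p/(u)\to\Lambda_p/(u)$, which is $I_p/uI_p$. They are compatible as $u$ varies, so by completeness they come from elements $b_i\in I_p$. Then $m-\sum b_im_i$ belongs to $\wt K_p$ and has the same reduction as $m$. Together with Lemma~\ref{lem:structure}(2), this proves the claim.
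\end{proof}

The module $\wt M\otimes_B\wt\Omega$ is flat and reduces to $\Omega^n$, so we can identify it with $\wt\Omega^n$. By the claim, $\wt V_p=\wt K_p\otimes_B\wt\Omega$ is a direct summand with free quotient. It reduces to $\Omega V_p$, so it is free as well.

It remains to check inclusions. Let $p\leq q$. Localizing the claim for $q$ gives
\[
\wt M_p=(\wt K_q\otimes_B\wt\Lambda_p)\oplus\bigoplus_j\wt\Lambda_pm'_j .
\]
Let $m\in\wt K_p$. Its coordinates along the $m'_j$ lie in $I_p$, because $V_p\subseteq V_q$. They are divisible by every $u\in\langle S_p\rangle$, because $m$ is. By \eqref{eq:sep} they vanish. Hence $\wt V_p\subseteq\wt V_q$.
\end{proof}

\section{Uncountably many variables}\label{sec:variables}

In this section the base ring is a polynomial ring $A[X]$, and the $S_p$ are pairwise disjoint subsets of $X$. Each $s$ and each $s*t$ has constant term $1$ as a polynomial in the $x-1$, for $x\in X$. It therefore acts injectively on $L[X]$ for every $A$-module $L$. So we have a marking, and sending all variables to $1$ defines a retraction $\Omega\to A$.

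The second part of the next proposition steps up from $\aleph_1$ to $\aleph_2$, in the manner familiar from Osofsky \cite{Osofsky} and Mitchell \cite{Mitchell}. It will be used only in \S\ref{sec:sphere}.

\begin{proposition}\label{prop:variables}
Let $L$ be an $A$-module, let $p\in P$, and let $N=L\otimes_A\Lambda_p$.
\begin{enumerate}
\item $N$ is $T$-complete for every uncountable $T\subseteq S_p$.
\item If $|S_p|\geq\aleph_2$, then $\lim^1_{u\in\langle S_p\rangle}N/uN=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Say that $Y\subseteq X$ \emph{supports} an element of $N$ if that element can be written as a member of $L[Y]$ divided by denominators of $\Lambda_p$ which involve only variables from $Y$. Every element has a finite support.

Given $Y$ and $s\in S_p\setminus Y$, let $\rho$ be the substitution which fixes $Y$, sends $s$ to $0$, and sends all other variables to $1$. It sends each denominator of $\Lambda_p$ to a denominator of $\Lambda_p$ or to $1$. Indeed, the only denominators involving $s$ are the $s*t$ with $t\in S_r$ and $r$ incomparable with $p$. For these $\rho(s*t)=\rho(t)$, and $t$ is itself a denominator. Thus $\rho$ induces an additive map $N\to N$ which
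\begin{itemize}
\item fixes the elements supported by $Y$,
\item vanishes on $sN$,
\item maps $uN$ into itself, for all $u\in\langle S_p\cap Y\rangle$.
\end{itemize}
In particular, an element of $N$ divisible by infinitely many members of $S_p$ is zero.

(1) We have just seen that $N\to\lim N/uN$ is injective. Let $g_u\in N$, for $u\in\langle T\rangle$, represent an element of the limit. Consider the countable sets $Y$ such that $T\cap Y$ is infinite and $Y$ supports $g_u$ for all $u\in\langle T\cap Y\rangle$. They form a directed family with union $X$. For such a $Y$ pick $s\in T\setminus Y$. If $u\in\langle T\cap Y\rangle$, comparison with $g_{us}$ gives $g_u-g_s\in uN+sN$. Hence $y_Y=\rho(g_s)$ satisfies $y_Y\equiv g_u$ modulo $uN$. If $Y\subseteq Y'$, then $y_Y-y_{Y'}$ is divisible by all members of $T\cap Y$, and so it is zero. The common value of the $y_Y$ is the required element.

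(2) A $1$-cocycle is represented by elements $g_{u,v}\in N$, for $u\mid v$, such that
\[
g_{u,w}\equiv g_{u,v}+g_{v,w}\pmod{uN}\qquad\text{whenever }u\mid v\mid w.
\]
A trivialization is a family $h_u\in N/uN$ with $g_{u,v}\equiv h_u-h_v$ modulo $uN$. Consider the sets $Y$ such that $|Y|=|S_p\cap Y|=\aleph_1$ and $Y$ supports $g_{u,v}$ for all $u\mid v$ in $\langle S_p\cap Y\rangle$. Again they form a directed family with union $X$. For such a $Y$ pick $s\in S_p\setminus Y$. The cocycle identities for $(u,v,vs)$, $(u,us,vs)$ and $(s,us,vs)$ give
\[
g_{u,v}\equiv(g_{u,us}-g_{s,us})-(g_{v,vs}-g_{s,vs})\pmod{uN+sN}.
\]
So $h_u=\rho(g_{u,us}-g_{s,us})$ is a trivialization over $\langle S_p\cap Y\rangle$. By (1), the group $N$ acts simply transitively on the set of trivializations over $\langle S_p\cap Y\rangle$. Therefore, for $Y\subseteq Y'$, restriction is a bijection between the corresponding sets of trivializations. We may thus choose the trivializations compatibly and take their union.
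\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
If $B\to A$ splits, flat modules lift by base change. For the converse, let $\phi\colon A\to A[X]$ be the inclusion. Choose pairwise disjoint uncountable sets $S_p\subseteq X$, for $p\in P(A)$. The modules $(I^j/I^{j+1})[X]$ are admissible by Proposition~\ref{prop:variables}(1). Suppose that $M(\VV_\phi)$ lifts to $B[X]$. By Proposition~\ref{prop:transfer} and Lemma~\ref{lem:staudt}, the map $A\to\Omega$ lifts to a homomorphism $A\to\wt\Omega$. Composing it with the map $\wt\Omega\to B$ which sends all variables to $1$, we get a section of $B\to A$.
\end{proof}

\section{Algebras of finite type}\label{sec:finite}

Let now $A$ be a finitely generated algebra over an uncountable field $k$. Call a finitely generated $A$-module $L$ \emph{deep} if
\[
\Hom_A(T,L)=\Ext^1_A(T,L)=0
\]
for every module $T$ of finite length. Equivalently, $L$ has depth at least two at every maximal ideal in its support.

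We will use generic hyperplanes in place of variables. Let $P$ be countable. Write $A=A_0\otimes_{k_0}k$, where $k_0\subseteq k$ is a countable subfield and $A_0$ is generated over $k_0$ by $x_1,\dots,x_d$. For each $p\in P$, let $S_p$ be a family of $\aleph_1$ elements of the form
\[
s=1+c_0+c_1x_1+\dots+c_dx_d,\qquad c_i\in k,
\]
chosen so that all the coefficients $c_i$, for all $s$ and all $p$ together, are algebraically independent over $k_0$. We call these elements \emph{forms}.

Each $s$ and each $s*t$ is a polynomial in the coefficients, over $A_0$, with constant term $1$. Moreover $k$ is flat over the polynomial ring generated over $k_0$ by the coefficients. Therefore
\begin{equation}\label{eq:regular}
s\text{ and }s*t\text{ act injectively on }L_0\otimes_{k_0}k,\text{ for every $A_0$-module }L_0.
\end{equation}
In particular we have a marking, which we call \emph{generic over $k_0$}. The following is the main technical step.

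\begin{proposition}\label{prop:hartogs}
If $L=L_0\otimes_{k_0}k$ is deep, then it is admissible for every marking which is generic over $k_0$.
\end{proposition}

\begin{proof}
Fix $p$ and let $N=L\otimes_A\Lambda_p$. By \eqref{eq:regular}, the members of $S_p$ act injectively on $N$. Let $g_u\in N$, for $u\in\langle S_p\rangle$, represent an element of $\lim N/uN$. Take a countable elementary submodel $\mathcal E$ of a large $H(\theta)$ containing all these data, together with a transcendence basis of $k/k_0$ that includes the coefficients of the forms. Call a form, a denominator or a formal product \emph{old} if it involves only forms whose index is in $\mathcal E$, and \emph{new} otherwise.

Let $k_1=k\cap\mathcal E$, and let $\Gamma$ be the set of coefficients of the new forms. The field $k_1$ is algebraic over the extension of $k_0$ generated by the part of the transcendence basis lying in $\mathcal E$. So $\Gamma$ is algebraically independent over $k_1$. Let $R$ be the Noetherian ring obtained from $A_0\otimes_{k_0}k_1$ by inverting the old denominators of $\Lambda_p$, and let $N_1=L_0\otimes_{A_0}R$. The image of $N_1$ in $N$ is $N\cap\mathcal E$.

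Call an $R$-module \emph{small} if it is finite-dimensional over $k_1$. Since $L$ is deep and $\Ext$ of finitely generated modules commutes with flat base change,
\begin{equation}\label{eq:depth}
\Hom_R(T,N_1)=\Ext^1_R(T,N_1)=0\qquad\text{for all small }T.
\end{equation}
Consequently $N_1$ has no nonzero small submodule, and neither does $N_1/uN_1$ for any old $u\in\langle S_p\rangle$.

Fix a new form $s=1+c_0+\sum c_ix_i$ in $S_p$, and let $\Gamma'=\Gamma\setminus\{c_0\}$. Eliminating $c_0$ identifies $R[\Gamma]/(s)$ with $R[\Gamma']$. We write $\bar h\in R[\Gamma']$ for the image of $h\in k_1[\Gamma]$.

\begin{claim}\label{cl:content}
If $h\neq0$ and $\pp$ is a prime of $R$ containing all coefficients of $\bar h$, then $R/\pp$ is small.
\end{claim}

\begin{proof}
Let $\kappa$ be an algebraic closure of the fraction field of $R/\pp$. Then $s$ divides $h$ in $\kappa[\Gamma]$. Up to scalars, the irreducible factors of $h$ in $\kappa[\Gamma]$ have coefficients algebraic over $k_1$. Since one coefficient of $s$ is $1$, the images of all the $x_i$ in $\kappa$ are algebraic over $k_1$.
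\end{proof}

Let $W\subseteq R[\Gamma']$ be the multiplicative set generated by the images of the new denominators of $\Lambda_p$. Then $\Lambda_p/(s)$ is the localization of $R[\Gamma']\otimes_{k_1[\Gamma]}k$ at $W$. The constant term of every member of $W$ is a unit of $R$. Indeed, a new denominator not involving $s$ has constant term $1$. A denominator $s*t$ has the same image as $t$, which is itself a denominator, either old or new.

\begin{claim}\label{cl:injective}
Let $Q$ be a finitely generated $R$-module with no nonzero small submodule. Then all of the following maps are injective:
\[
Q\to Q[\Gamma']\to Q[\Gamma']\otimes_{k_1[\Gamma]}k_1(\Gamma)\to Q[\Gamma']\otimes_{k_1[\Gamma]}k\to Q\otimes_R\Lambda_p/(s).
\]
\end{claim}

\begin{proof}
A polynomial is a zerodivisor on $Q[\Gamma']$ only if all its coefficients lie in one associated prime of $Q$. This is impossible for $\bar h$ with $h\neq0$, by Claim~\ref{cl:content}. So the second map is injective. It is also impossible for members of $W$. As $k$ is flat over $k_1[\Gamma]$, the last map is injective. The other two maps are clearly injective.
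\end{proof}

Taking $Q=N_1$, we see that $N_1\to N/sN$ is injective. We can thus identify $N_1$ with $N\cap\mathcal E$, and $\bigcap_u uN$ has no nonzero element in $\mathcal E$. By elementarity $\bigcap_u uN=0$. By elementarity again, $N_1$ embeds in
\[
\widehat N_1=\lim_{u\text{ old}}N_1/uN_1,
\]
and the $g_u$ with $u$ old define an element $g\in\widehat N_1$.

\begin{claim}
There is an ideal $\mathfrak c$ of $R$ such that $R/\mathfrak c$ is small and $\mathfrak cg\subseteq N_1$.
\end{claim}

\begin{proof}
Choose $w\in W$ and $e'\in N_1[\Gamma']\otimes_{k_1[\Gamma]}k$ such that $e'$ maps to $wg_s$ in $N/sN$. Choose a $k_1(\Gamma)$-linear retraction $\rho\colon k\to k_1(\Gamma)$, and write
\[
(1\otimes\rho)(e')=e\otimes h^{-1},\qquad e\in N_1[\Gamma'],\quad 0\neq h\in k_1[\Gamma].
\]
Let $u$ be old and $Q=N_1/uN_1$. Since $g_u\equiv g_{us}\equiv g_s$ modulo $uN+sN$, Claim~\ref{cl:injective} gives $wg_u=e'$ in $Q[\Gamma']\otimes_{k_1[\Gamma]}k$. Applying $1\otimes\rho$ and using Claim~\ref{cl:injective} again, we get
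\[
\bar hw\,g_u=e\quad\text{in }Q[\Gamma'].
\]
Neither $\bar hw$ nor $e$ depends on $u$. Comparing coefficients, we see that $\mathfrak cg\subseteq N_1$, where $\mathfrak c$ is generated by the coefficients of $\bar hw$. The polynomial $w$ is nonzero modulo every prime of $R$. So every prime containing $\mathfrak c$ contains the coefficients of $\bar h$. By Claim~\ref{cl:content}, $R/\mathfrak c$ is small.
\end{proof}

The module $(N_1+Rg)/N_1$ is therefore small. By \eqref{eq:depth}, $N_1+Rg=N_1\oplus T$ with $T$ small. But $\widehat N_1\subseteq\prod_uN_1/uN_1$ has no nonzero small submodule, so $g\in N_1$. Thus $g$ is an element of $N\cap\mathcal E$ with $g\equiv g_u$ modulo $uN$ for all old $u$. By elementarity this holds for all $u\in\langle S_p\rangle$.
\end{proof}

We need two more lemmas. The first reduces Theorem~\ref{thm:main} to the case of a deep kernel. The second finds a countable witness to non-splitting.

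\begin{lemma}\label{lem:hull}
Every finitely generated $A$-module $I$ has a map to a deep module with kernel of dimension at most one and cokernel of finite length.
\end{lemma}

\begin{proof}
By primary decomposition, $I$ embeds in a finite direct sum of finitely generated modules having one associated prime each. Dropping the summands of dimension at most one, we get a map $I\to\bigoplus N_j$ whose kernel has dimension at most one. Let $R_j\subseteq A/\operatorname{ann}(N_j)$ be a Noether normalization. It is a polynomial ring in at least two variables, over which $N_j$ is torsion-free. The double dual $N_j^{**}$, taken over $R_j$, is a finitely generated $A$-module containing $N_j$. It is reflexive over $R_j$, so it has depth at least two at the maximal ideals of $R_j$. Hence it is deep.

Let $L=\bigoplus N_j^{**}$ and let $\bar I$ be the image of $I$ in $L$. Let $I'/\bar I$ be the largest submodule of finite length of $L/\bar I$. Then $L/I'$ has no nonzero submodule of finite length. Since $L$ is deep, so is $I'$.
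\end{proof}

\begin{lemma}\label{lem:witness}
Let $B\to A$ be a square-zero thickening with finitely generated kernel $I$. If it does not split, there are a countable subring $C\subseteq A$ and a maximal ideal $\mm$ such that $C\to A_\mm$ does not lift to a ring homomorphism $C\to B_\mm$.
\end{lemma}

\begin{proof}
Take a countable elementary subfield $k'\subseteq k$ over which $A$ is defined. Then $k/k'$ is separable and $A=C\otimes_{k'}k$, where $C=F/(f_1,\dots,f_m)$ and $F$ is a polynomial ring over $k'$. Suppose that $C\to A_\mm$ lifts for every $\mm$. Then $B$ is an algebra over the prime field of $k$. Separable field extensions are formally smooth \cite[Theorem 26.9]{Matsumura}, so $F\to A$ has a lift $\psi\colon F\to B$.

The module of differentials of $F$ over $\ZZ$ is free. Write $df_i=\sum_ja_{ij}e_j$ in a basis. The lifts of $F\to A$ are obtained by subtracting from $\psi$ a derivation $F\to I$. Hence $C\to A$ lifts to $B$ if and only if the finite linear system
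\[
\sum_ja_{ij}y_j=\psi(f_i),\qquad 1\leq i\leq m,
\]
has a solution in $I$. By the same reasoning and our assumption, it has a solution in every $I_\mm$. So it has one in $I$, and we get a lift $C\to B$. This makes $B$ a $k'$-algebra. By formal smoothness, $k\to A$ lifts to a $k'$-algebra map $k\to B$. The two lifts together give a section $C\otimes_{k'}k\to B$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:positive} we may assume that (1) and (2) both fail. Let $I\to I'$ be given by Lemma~\ref{lem:hull}. The pushout thickening does not split, and a module which lifts to $B$ also lifts to the pushout. So we may assume that $I$ is deep and that $B\to A$ does not split.

Let $C$ and $\mm$ be given by Lemma~\ref{lem:witness}, and let $\phi\colon C\to A$ be the inclusion. Choose a countable subfield $k_0$ over which $A$, $I$ and $\mm$ are defined, and a marking of $P(C)$ which is generic over $k_0$. Then $M(\VV_\phi)$ is a flat module of rank three with $\aleph_1$ generators.

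Suppose that it lifts. By Propositions~\ref{prop:hartogs} and~\ref{prop:transfer} and Lemma~\ref{lem:staudt}, the map $C\to\Omega$ lifts to $C\to\wt\Omega$. By \eqref{eq:regular} applied to $A/\mm$, none of the inverted elements lies in $\mm$. We can therefore compose with $\wt\Omega\to B_\mm$, contradicting the choice of $C$ and $\mm$.
\end{proof}

\begin{corollary}\label{cor:hyper}
Let $F=\mathbb C[x_1,\dots,x_d]$ with $d\geq3$, and let $f\in F$ be nonconstant. Every flat $F/(f)$-module lifts to $F/(f^2)$ if and only if $F/(f)$ is smooth.
\end{corollary}

\begin{proof}
If $A=F/(f)$ is smooth, the thickening splits. Conversely, suppose that all flat modules lift. The kernel is isomorphic to $A$, which is deep. So the thickening splits, by the proof above. The difference of the projection $F\to F/(f^2)$ and the composite $F\to A\to F/(f^2)$ gives a derivation $F\to A$ sending $f$ to $1$. Hence $f$ is not in the square of any maximal ideal.
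\end{proof}

On the affine plane we can prescribe exactly where a module lifts.

\begin{theorem}\label{thm:plane}
Let $\phi\colon C\to k$ be a homomorphism from a countable ring to an uncountable field. There is a flat $k[x,y]$-module $M$ of rank three with the following property. For every Artinian local ring $\mathcal O$ with residue field $k$, the module $M$ lifts to $\mathcal O[x,y]$ if and only if $\phi$ lifts to $\mathcal O$.
\end{theorem}

\begin{proof}
View $\phi$ as a map to $k[x,y]$, and let $M=M(\VV_\phi)$ for a marking which is generic over the prime field. The kernel of $\mathcal O[x,y]\to k[x,y]$ is filtered by copies of the deep module $k[x,y]$. In particular, lifts of nonzerodivisors are nonzerodivisors. If $\phi$ lifts, then $M$ lifts by Lemma~\ref{lem:structure}(3). If $M$ lifts, we get a homomorphism $C\to\wt\Omega$ as before, and we evaluate at $x=y=0$.
\end{proof}

For example, let $k$ be uncountable and perfect of characteristic $\ell>0$, and let $C=\ZZ/\ell^m$. We obtain a flat $k[x,y]$-module which lifts to $W_m(k)[x,y]$ but not to $W_{m+1}(k)[x,y]$.

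\section{Lifting to the sphere spectrum}\label{sec:sphere}

We follow the conventions of \cite{HA}. A module $\wt M$ over a connective $\mathbb E_\infty$-ring $R$ is \emph{flat} if $\pi_0\wt M$ is flat over $\pi_0R$ and $\pi_*R\otimes_{\pi_0R}\pi_0\wt M\to\pi_*\wt M$ is bijective. We write $\mathbb S[X]$ for the suspension spectrum of the free commutative monoid on $X$, with a disjoint base point. Let $\mathbb T=\tau_{\leq1}\mathbb S$, and let $\mathcal F$ be the $\infty$-category of finitely generated free $\mathbb T$-modules. Call a diagram of abelian groups indexed by a partially ordered set $P$ \emph{realizable} if it is isomorphic to $\pi_0$ of a functor $P\to\mathcal F$.

That diagrams of free abelian groups need not come from diagrams of wedges of spheres is known from Carlsson's work on Steenrod's problem \cite{Carlsson}. We need an example of a specific shape.

\begin{lemma}\label{lem:unrealizable}
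There is a configuration $\VV$ in some $\ZZ^n$, indexed by a finite set $P$, such that the diagram $p\mapsto\ZZ^n/V_p$ is not realizable.
\end{lemma}

\begin{proof}
Let $J$ be $P(\FF_2)$ with a top element added. Let $(E_j)_{j\in J}$ be the diagram of the points and lines of the Fano plane, with $\FF_2^3$ at the top. Let $G_{(j,1)}$ be the free abelian group on the disjoint union of the sets $E_i$, for $i\leq j$. Let $G_{(j,0)}$ be the kernel of $G_{(j,1)}\to E_j$. This gives a diagram $G$ of finitely generated free abelian groups on $J'=J\times\{0<1\}$.

We first show that $G$ is not realizable. Otherwise, taking cofibres, we get a diagram $(\wt E_j)_{j\in J}$ of $\mathbb T$-modules with $\pi_0\wt E\cong E$. By the Smith normal form, each $\wt E_j$ is a sum of $\dim E_j$ copies of $\mathbb T/2$. The fibre of $\mathbb S/2\to\mathbb T/2$ has no homotopy below degree two, so
\[
[\mathbb T/2,\mathbb T/2]_{\mathbb T}\cong[\mathbb S/2,\mathbb T/2]\cong[\mathbb S/2,\mathbb S/2]\cong\ZZ/4,
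\]
the last isomorphism being the classical computation for the mod $2$ Moore spectrum. Hence $j\mapsto[\mathbb T/2,\wt E_j]_{\mathbb T}$ is a diagram of free $\ZZ/4$-modules which reduces to $E$. Its maps are split injective, as they are so modulo $2$. We have lifted the Fano configuration along $\ZZ/4\to\FF_2$, contrary to Lemma~\ref{lem:staudt}.

Now let $\ZZ^n=\bigoplus_{i\in J'}G_i$ and $P=J'\times\{0<1\}$. For $j\in J'$ put
\[
V_{(j,1)}=\bigoplus_{i\leq j}G_i,\qquad V_{(j,0)}=\ker(V_{(j,1)}\to G_j).
\]
This is a configuration, and $G_j$ is naturally the kernel of the split surjection $\ZZ^n/V_{(j,0)}\to\ZZ^n/V_{(j,1)}$. A realization of the quotient diagram would give a realization of $G$ by taking fibres.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Suppose first that $|X|\leq\aleph_1$. By Theorem~\ref{thm:pd}, a flat $\ZZ[X]$-module $M$ has a projective resolution $0\to P_2\to P_1\to P_0\to M\to0$. The functor $\pi_0$ is an equivalence from the homotopy category of projective $\mathbb S[X]$-modules to the category of projective $\ZZ[X]$-modules \cite[Corollary 7.2.2.19]{HA}. So the resolution lifts to maps $\wt P_2\to\wt P_1\to\wt P_0$ with null composite. Choose a nullhomotopy and let $\wt M$ be the total cofibre. It is connective, and $\ZZ[X]\otimes_{\mathbb S[X]}\wt M\simeq M$. Thus its tensor product with every discrete module is discrete, which means that $\wt M$ is flat \cite[Theorem 7.2.2.15]{HA}.

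Suppose now that $|X|\geq\aleph_2$. Take $\VV$ from Lemma~\ref{lem:unrealizable}, extend scalars to $\ZZ[X]$, and mark it by disjoint sets $S_p\subseteq X$ of size $\aleph_2$. Assume towards a contradiction that $M=M(\VV)$ lifts to $\mathbb S[X]$. By base change it lifts to a flat module $\wt M$ over $R=\mathbb T\otimes\mathbb S[X]$. Let $R_p$ be the localization of $R$ with $\pi_0R_p=\Lambda_p$, and let $\wt M_p=R_p\otimes_R\wt M$. Let $\mathcal C_p$ be the $\infty$-category of finitely generated free $R_p$-modules $Q$ equipped with a map $\wt M_p\to Q$.

\begin{claim}
$\mathcal C_p$ has an initial object $\wt M_p\to F_p$. On $\pi_0$ it is the projection $M_p\to M_p/K_p=\Lambda_p\otimes(\ZZ^n/V_p)$.
\end{claim}

\begin{proof}
The nonzero homotopy groups of $R_p$ are $\Lambda_p$ and $\Lambda_p/2$, in degrees $0$ and $1$. If $N$ is either of them, Proposition~\ref{prop:variables} and Lemma~\ref{lem:complete} give
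\[
\Ext^i_{\Lambda_p}(\Lambda_p[S_p^{-1}],N)=0\qquad\text{for }i\leq2.
\]
So the mapping spectrum $Z=\map_{R_p}(R_p[S_p^{-1}],R_p)$ has $\pi_jZ=0$ for $j\geq-1$.

A basis of a complement of $V_p$ gives a map $F_p\to\wt M_p$ with $F_p$ finitely generated and free. By Lemma~\ref{lem:structure}(2), its cofibre $\wt K$ has homotopy groups $K_p$ and $K_p/2$. So $\wt K$ is a connective $R_p[S_p^{-1}]$-module. It follows that
\[
\map_{R_p}(\wt K,R_p)\simeq\map_{R_p[S_p^{-1}]}(\wt K,Z)
\]
also has no homotopy in degrees $\geq-1$. Therefore, for finitely generated free $Q$, restriction is an equivalence from the space of maps $\wt M_p\to Q$ to the space of maps $F_p\to Q$. The map $\wt M_p\to F_p$ extending the identity is then initial. On $\pi_0$ it kills $K_p$, since $\bigcap_{u\in\langle S_p\rangle}u\Lambda_p=0$.
\end{proof}

For $p\leq q$, base change gives a functor $\mathcal C_q\to\mathcal C_p$. Let $\mathcal C\to P$ be the associated Cartesian fibration. A Cartesian fibration whose fibres have initial objects has a section passing through them \cite[Proposition 2.4.4.9]{HTT}. On the other hand, sending all variables to $1$ gives compatible maps $R_p\to\mathbb T$, and hence a functor $\mathcal C\to\mathcal F$. Composing, we obtain a functor
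\[
P\to\mathcal F,\qquad p\mapsto\mathbb T\otimes_{R_p}F_p.
\]
The transition maps $F_p\to R_p\otimes_{R_q}F_q$ are maps under $\wt M_p$. By the claim, they induce the natural projections on $\pi_0$. So our functor realizes the diagram $p\mapsto\ZZ^n/V_p$, a contradiction.
\end{proof}

\begin{corollary}
Let $|X|=2^{\aleph_0}$. Then every flat $\ZZ[X]$-module is $\pi_0$ of a flat $\mathbb S[X]$-module if and only if the Continuum Hypothesis holds.\qed
\end{corollary}

\end{document}
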